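\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathscr{C}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\del}{\delta}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\xra}{\xrightarrow}
\newcommand{\dsh}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\Ab}{\mathit{Ab}}
\newcommand{\stMod}{\underline{\mathrm{Mod}}\,}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

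\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\Large\bf Triangulated ideal quotients of extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Zhu proved that an $\X$-mutation pair $(\A,\A)$ in an extriangulated category, with $\A$ extension closed, has a triangulated quotient $\A/\X$. We replace this sufficient condition by a necessary and sufficient one, valid for an arbitrary ideal $\I$ of $\A$ and without finiteness assumptions. We first show that $\A/\I$ always carries a largest extriangulated structure induced from $\A$. We then prove that $\A/\I$ has an induced triangulated structure if and only if $\I$ is generated by a subcategory $\X$ and $(\A,\A)$ is a \emph{weak} $\X$-mutation pair. Weak mutation pairs need not admit approximations, but in a Krull--Schmidt category they are exactly the mutation pairs. We also prove versions of J{\o}rgensen's theorem which allow any triangulated structure on the quotient and use neither Auslander--Reiten duality nor the Krull--Schmidt property. An example shows that their approximation hypotheses cannot be omitted. Finally, we determine all rings whose stable module category admits a triangulated structure.\\[0.3cm]
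\textbf{Key words:} Extriangulated category; Ideal quotient; Mutation; Stable category\\[0.1cm]
\textbf{2020 Mathematics Subject Classification:} 18G80; 18E10; 18G65; 16D90
\end{abstract}

\section{Introduction}

Many triangulated categories in representation theory are obtained by dividing an exact or a triangulated category by an ideal of morphisms. The extriangulated categories of Nakaoka and Palu [NP] allow both situations to be treated together. It is then natural to ask exactly which ideals have a triangulated quotient. The earlier work closest to this question is of three kinds.

\begin{itemize}
\item \emph{Constructions of triangulated quotients.} Zhou and Zhu [ZZ] unified results of Happel [Ha], Iyama--Yoshino [IY], J{\o}rgensen [J], Beligiannis [B] and Liu--Zhu [LZ] as follows. Let $\X\subseteq\A$ be subcategories of an extriangulated category, with $\A$ extension closed. Suppose that each object of $\A$ is both the first and the last term of conflations $A\to X\to B$ in $\A$ whose two maps are a left and a right $\X$-approximation. Then $(\A,\A)$ is called an \emph{$\X$-mutation pair}, and $\A/\X$ is triangulated [ZZ, Theorem 3.13].

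\item \emph{Constructions of extriangulated quotients.} The quotient by a subcategory of projective-injective objects is extriangulated [NP, Proposition 3.30]. Fang, Gorsky, Palu, Plamondon and Pressland [FGPPP, Theorem 2.8] extended this to ideals generated by morphisms from injectives to projectives. Nakaoka, Ogawa and Sakai [NOS] developed a general theory of localizations, which gives triangulated categories for biresolving thick subcategories.

\item \emph{Converse statements.} In the presence of Auslander--Reiten duality, the canonical pretriangulated structure on the quotient by a (strongly) functorially finite subcategory is triangulated exactly when the subcategory is $\tau$-stable [J, Theorem 3.3], [ZZ, Theorem 4.3]. Zhang and Zhu [ZhZ] studied $\tau$-stability and mutation for functorially finite ideals. Recently Zhou [Z] gave a necessary and sufficient condition for the pretriangulated category of a premutation triple of Iitsuka [I] to be triangulated. These criteria for triangulated quotients assume that approximations exist, and they concern one given pretriangulated structure.
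\end{itemize}

The aim of this article is to answer the question for all ideals. We show that for \emph{every} ideal $\I$ of an extriangulated category $\A$ there is a largest relative structure on $\A$ which descends to $\A/\I$ (see Theorem \ref{thm:ext}). Call a triangulated structure on $\A/\I$ \emph{induced} if its triangles come from a class of conflations of $\A$ which is closed under pushouts and pullbacks. Our main result says that such a structure exists if and only if $\I$ is the ideal of morphisms factoring through a subcategory $\X$ and $(\A,\A)$ is a \emph{weak $\X$-mutation pair} (see Theorem \ref{thm:main}). In a mutation pair certain conflations with an end term in $\X$ are split; in a weak mutation pair they only have to become split in $\A/\X$. This is strictly more general, and $\X$ need be neither covariantly nor contravariantly finite. For Krull--Schmidt categories the two notions agree, so the construction of [ZZ] then accounts for all induced triangulated ideal quotients (see Corollary \ref{cor:KS}). Constructions whose triangles are not images of conflations, such as the simple-minded reductions included in [I], are outside the scope of this result.

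One may ask for more, and assume only that the additive category $\M=\C/\X$ admits \emph{some} triangulated structure. Since a semisimple abelian category always admits one, semisimple parts have to be set aside. For strongly functorially finite $\X$ we prove that $\M$ is triangulated modulo its von Neumann regular objects if and only if all its monomorphisms and epimorphisms split. If $\M$ has no regular direct factor, this happens if and only if $(\C,\C)$ is an $\X$-mutation pair (see Theorem \ref{thm:two}). A one-sided version gives a converse of Happel's theorem (see Theorem \ref{thm:one}). With no approximation hypothesis at all, the corresponding statement is false (see Example \ref{ex:counter}). For module categories we can also describe the semisimple exceptions: $\stMod R$ admits a triangulated structure if and only if $R$ is the product of a quasi-Frobenius ring and an artinian serial ring with radical square zero (see Theorem \ref{thm:ring}). This is an analogue for arbitrary rings of Reiten's description [R] of the Artin algebras which are stably equivalent to self-injective ones.

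Section 2 collects the facts on extriangulated categories that we use. Section 3 treats induced structures and contains the main theorem. Section 4 deals with arbitrary triangulated structures and with module categories.

\section{Preliminaries}

Categories and functors are additive. We do \emph{not} assume that categories are Krull--Schmidt or linear over a field. Subcategories are full and closed under isomorphisms, finite direct sums and retracts. Categories are skeletally small; for a category of all modules one passes to a larger universe. The image of a morphism $f$ in an ideal quotient is written $\ol f$. For a subcategory $\X$ of $\C$, we write $[\X]$ for the ideal of morphisms factoring through $\X$, and put $\C/\X=\C/[\X]$.

Let $(\C,\E,\s)$ be an extriangulated category [NP, Definition 2.12]. We write $a\del c$ for $a_*c^*\del$. Unless stated otherwise, an extension called $\del$ is realized by
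\begin{equation}\label{eq:tri}
A\xra{x}B\xra{y}C\dsh{\del},
\end{equation}
and similarly with primes. A class of extensions is \emph{stable} if it contains all $a\del c$ whenever it contains $\del$. An additive subfunctor $\F\subseteq\E$ is \emph{closed} if $(\C,\F,\s|_\F)$ is extriangulated. An extension closed subcategory of $\C$ is itself extriangulated.

\begin{lemma}[{[NP, Corollary 3.12]}]\label{lem:les}
For every $\E$-triangle \eqref{eq:tri} the following sequences are exact:
\begin{gather*}
\C(-,A)\to\C(-,B)\to\C(-,C)\xra{c\mapsto\del c}\E(-,A)\to\E(-,B),\\
\C(C,-)\to\C(B,-)\to\C(A,-)\xra{a\mapsto a\del}\E(C,-)\to\E(B,-).
\end{gather*}
\end{lemma}

We use this lemma without further mention. For any ideal $\I$ it gives, in $\C/\I$,
\begin{equation}\label{eq:split}
\begin{aligned}
\ol y\text{ is a retraction}&\iff \del=\del v\text{ for some }v\in\I(C,C),\\
\ol x\text{ is a section}&\iff \del=u\del\text{ for some }u\in\I(A,A).
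\end{aligned}
\end{equation}
We call $\del$ \emph{$\X$-monic} if $u\del=0$ for all $u\in[\X]$ starting at $A$, that is, if every morphism from $A$ to $\X$ factors through $x$. Dually, $\del$ is \emph{$\X$-epic} if $\del v=0$ for all $v\in[\X]$ ending at $C$. Both classes are stable.

\begin{lemma}[{[LN, Proposition 1.20] and its dual}]\label{lem:LN}
Consider an $\E$-triangle \eqref{eq:tri}.
\begin{itemize}
\item[\rm(1)] If $A'\xra{x'}B'\xra{y'}C$ realizes $a\del$, then $\del y'$ is realized by a conflation $A\xra{\binom{-a}{x}}A'\oplus B\to B'$.
\item[\rm(2)] If $A\xra{x'}B'\xra{y'}C'$ realizes $\del c$, then $x'\del$ is realized by a conflation $B'\xra{\binom{-y'}{b}}C'\oplus B\xra{(c,\,y)}C$.
\end{itemize}
\end{lemma}

\begin{lemma}[{[NP, Corollaries 7.4 and 7.6], [M]}]\label{lem:tri}
Suppose that for each object $A$ there is an $\E$-triangle $A\to0\to A\langle1\rangle\dsh{\eta_A}$, and that $0\to A$ is a deflation. Then $\C$ is triangulated with shift $\langle1\rangle$. Its triangles are the sequences $A\to B\to C\xra{z}A\langle1\rangle$ whose first two maps realize $\eta_Az$.
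\end{lemma}

The \emph{defect} $\wt\del$ of $\del$ is the cokernel of $\C(-,y)$. Equivalently, it is the subfunctor of $\E(-,A)$ generated by $\del$. Let $\df\E$ be the category of functors isomorphic to defects.

\begin{lemma}[{Enomoto [E, Proposition A and Theorem B]}]\label{lem:Eno}
The category $\df\E$ is closed under kernels and cokernels of functors, and so is abelian. The assignment $\mathcal S\mapsto\{\del\mid\wt\del\in\mathcal S\}$ is a bijection from the Serre subcategories of $\df\E$ to the closed subfunctors of $\E$.
\end{lemma}

\begin{lemma}\label{lem:P}
Let $\mathsf P$ be a class of objects of $\df\E$ which contains $0$ and is closed under isomorphisms and extensions. Then the extensions $\del$ with $\wt{a\del c}\in\mathsf P$ for all $a$ and $c$ form a closed subfunctor of $\E$.
\end{lemma}

\begin{proof}
A subobject of $\wt\del$ in $\df\E$ is finitely generated, so it equals $\wt{\del c}$ for some $c$. If $x'$ is the inflation of $\del c$, then $\wt\del/\wt{\del c}\cong\wt{x'\del}$. Conversely, $\wt{\del c}$ is a subobject and $\wt{a\del}$ a quotient of $\wt\del$ for all $c$ and $a$. Hence the subquotients of $\wt\del$ are, up to isomorphism, the $\wt{a\del c}$. The objects all of whose subquotients lie in $\mathsf P$ form a Serre subcategory, and Lemma \ref{lem:Eno} applies.
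\end{proof}

\section{Triangulated ideal quotients}

\subsection{Induced structures on ideal quotients}

In this subsection $\I$ is an arbitrary ideal of an extriangulated category $\C$, and $\ol\C=\C/\I$. We consider two conditions on an $\E$-triangle \eqref{eq:tri}:
\begin{itemize}
\item[(E1)] $\ol x$ is a weak kernel of $\ol y$, and $\ol y$ is a weak cokernel of $\ol x$;
\item[(E2)] $\ol x$ is a section if and only if $\ol y$ is a retraction.
\end{itemize}
Condition (E1) appears in [HZZ, Theorem 3.1] for quotients by projective-injective objects.

\begin{definition}
An extension $\del$ is \emph{$\I$-admissible} if every $a\del c$ satisfies (E1) and (E2). We write $\F_\I$ for the class of $\I$-admissible extensions, and $\N_\I$ for the class of those $\del\in\F_\I$ for which $\ol y$ is a retraction.
\end{definition}

\begin{lemma}\label{lem:closed}
The class $\F_\I$ is a closed subfunctor of $\E$, and $\N_\I$ is an additive subfunctor of $\F_\I$. If $\del\in\F_\I$, and $u,v\in\I$ are composable with $\del$, then $u\del$ and $\del v$ lie in $\N_\I$.
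\end{lemma}

\begin{proof}
For an object $T$, regard $H_T=\ol\C(T,-)$ and $H^T=\ol\C(-,T)$ as a left and a right $\C$-module. The sequence $\C(-,A)\to\C(-,B)\to\C(-,C)$ is the beginning of a projective resolution of $\wt\del$. Therefore (E1) is equivalent to
\[
\Tor_1^\C(\wt\del,H_T)=0=\Ext^1_\C(\wt\del,H^T)\quad\text{for all }T,
\]
and $\ol y$ is a retraction if and only if $\wt\del\otimes_\C H_T=0$ for all $T$. By Lemma \ref{lem:P}, the extensions $\del$ such that every $a\del c$ satisfies (E1) form a closed subfunctor $\G$.

The functors $-\otimes_\C H_T$ are exact on $\df\G$, because $\Tor_1^\C(-,H_T)$ vanishes there. Their common kernel is thus a Serre subcategory. Hence
\[
\N_r=\{\del\in\G\mid \ol y\text{ is a retraction}\}
\]
is a closed subfunctor of $\G$. Let $\del\in\G$ and $v\in\I(C',C)$. The inclusion $\wt{\del v}\to\wt\del$ is induced by $\C(-,v)$, so after applying $-\otimes_\C H_T$ it is both zero and injective. Thus $\del v\in\N_r$. Dually, $\N_l=\{\del\in\G\mid\ol x\text{ is a section}\}$ is a closed subfunctor of $\G$ which contains $u\del$ for $\del\in\G$ and $u\in\I$.

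Let $\mathcal S_r$ and $\mathcal S_l$ be the Serre subcategories of $\df\G$ which correspond to $\N_r$ and $\N_l$. An extension $\del\in\G$ satisfies (E2) exactly when $\wt\del$ belongs to both of them or to neither. This property is closed under extensions in $\df\G$. So Lemma \ref{lem:P}, applied to $\G$, shows that $\F_\I$ is closed. The other claims follow from $\N_\I=\F_\I\cap\N_r=\F_\I\cap\N_l$.
\end{proof}

Consequently $\ol\F=\F_\I/\N_\I$ is a biadditive functor on $\ol\C$. We write $\ol\del$ for the class of $\del$ in $\ol\F$.

\begin{lemma}\label{lem:five}
Let $(a,b,c)$ be a morphism of $\E$-triangles from $\del$ to $\del'$, where $\del,\del'\in\F_\I$. If $\ol a$ and $\ol c$ are invertible, then so is $\ol b$.
\end{lemma}

\begin{proof}
Choose $t\colon B'\to C$ with $\ol c\,\ol t=\ol y'$. Then $\ol a\,\ol\del\,\ol t=\ol\del'\ol y'=0$, so $\del t\in\N_\I$. By \eqref{eq:split} we have $\del t(1-v)=0$ for some $v\in\I$. Hence $\ol t=\ol y\,\ol r$ for some $r\colon B'\to B$. Now $\ol y'(1-\ol b\,\ol r)=0$, so by (E1) the morphism $1-\ol b\,\ol r$ factors through $\ol x'=\ol b\,\ol x\,\ol a^{-1}$. Thus $\ol b$ is a retraction. Dually it is a section.
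\end{proof}

\begin{theorem}\label{thm:ext}
Let $\I$ be any ideal of an extriangulated category $\C$.
\begin{itemize}
\item[\rm(1)] The rule $\ol\s(\ol\del)=[A\xra{\ol x}B\xra{\ol y}C]$ makes $(\ol\C,\ol\F,\ol\s)$ an extriangulated category.
\item[\rm(2)] Let $\F$ be a stable class of extensions whose conflations become conflations for some extriangulated structure on $\ol\C$. Then $\F\subseteq\F_\I$.
\end{itemize}
In particular, there is an extriangulated structure on $\ol\C$ for which all conflations of $\C$ remain conflations if and only if they all satisfy {\rm(E1)} and {\rm(E2)}.
\end{theorem}

\begin{proof}
Part (2) holds because, in any extriangulated category, a conflation is a weak kernel-cokernel pair whose inflation is a section exactly when its deflation is a retraction.

For (1), axiom (ET1) is Lemma \ref{lem:closed}. Applying Lemma \ref{lem:five} to a realization of $(1,1-v)\colon\del(1-v)\to\del$ gives the following observation.
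\begin{itemize}
\item[$(*)$] For $\del\in\F_\I$ and $v\in\I(C,C)$, the conflations of $\del$ and $\del(1-v)$ have equivalent images in $\ol\C$.
\end{itemize}

(ET2) If $\del-\del'\in\N_\I$, then $\del(1-v)=\del'(1-v)$ for some $v\in\I$. So $\ol\s$ is well defined by $(*)$. Suppose that $\ol a\,\ol\del=\ol\del'\ol c$. Then $a\del(1-v)=\del'c(1-v)$ for some $v\in\I$. Realize the morphism $(a,c(1-v))\colon\del(1-v)\to\del'$ in $\C$. By $(*)$, its image gives a realization of $(\ol a,\ol c)$. Additivity of $\ol\s$ is inherited from $\s$.

(ET3) Let $\del,\del'\in\F_\I$ and $\ol b\,\ol x=\ol x'\ol a$. Then $x'a\del=(x'a-bx)\del$ lies in $\N_\I$, so $x'a\del(1-v)=0$ for some $v\in\I$. By $(*)$ we may replace $\del$ by $\del(1-v)$ and assume that $x'a\del=0$. Then $a\del=\del'c_0$ for some $c_0$. Let $(a,b_0,c_0)$ realize this morphism of extensions. Since $(\ol b-\ol b_0)\ol x=0$, (E1) gives $t\colon C\to B'$ with $\ol b-\ol b_0=\ol t\,\ol y$. Put $c=c_0+y't$. Then $\del'c=a\del$ and $\ol c\,\ol y=\ol y'\ol b$, as required.

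(ET4) Let $A\to B\to D$ and $B\to C\to F$ in $\ol\C$ realize $\ol\del$ and $\ol\del'$. Realize $\del$ in $\C$ by $A\to B_0\to D$, and choose $b\colon B\to B_0$ such that $\ol b$ is an equivalence between the two realizations of $\ol\del$. Realize $b\del'$ in $\C$ by $B_0\to C_0\to F$. By Lemma \ref{lem:five}, the given pair of $\ol\F$-triangles is isomorphic to the image of these two $\F_\I$-triangles, by isomorphisms which are identities on $A$, $D$ and $F$. Apply (ET4) in $(\C,\F_\I)$ and transport the resulting diagram along these isomorphisms.

The remaining two axioms are dual.
\end{proof}

\subsection{Weak mutations and triangulated quotient categories}

In this subsection $\A$ is an extension closed subcategory of an extriangulated category. All objects, extensions and conflations are taken in $\A$.

\begin{definition}
A triangulated structure on $\A/\I$ is \emph{induced} if there is a stable class $\F$ of extensions with the following property: a sequence $A\to B\to C$ in $\A/\I$ extends to a triangle if and only if it is isomorphic to the image of a conflation realizing a member of $\F$.
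\end{definition}

For instance, the triangulated structure of [ZZ] is induced by the class of $\X$-monic extensions.

\begin{definition}\label{def:weak}
Let $\X$ be a subcategory of $\A$. An extension $\del$ is \emph{weakly $\X$-split} if every conflation $A'\xra{x'}B'\xra{y'}C'$ realizing an extension of the form $a\del c$ satisfies:
\begin{itemize}
\item[(W1)] if $A'\in\X$, then $\ol y'$ is invertible in $\A/\X$;
\item[(W2)] if $C'\in\X$, then $\ol x'$ is invertible in $\A/\X$.
\end{itemize}
We call $(\A,\A)$ a \emph{weak $\X$-mutation pair} if for every $A\in\A$ there are $\E$-triangles
\begin{equation}\label{eq:mut}
A\to X\to B\dsh{\del_A}\qquad\text{and}\qquad B'\to X'\to A\dsh{\del^A}
\end{equation}
with $X,X'\in\X$ and with $\del_A$ and $\del^A$ weakly $\X$-split.
\end{definition}

An $\X$-mutation pair is defined by asking instead that $\del_A$ and $\del^A$ be both $\X$-monic and $\X$-epic. This says that the conflations in (W1) and (W2) split in $\A$. So every mutation pair is a weak mutation pair.

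\begin{lemma}\label{lem:weak}
An extension is weakly $\X$-split if and only if it is $[\X]$-admissible.
\end{lemma}

\begin{proof}
Suppose that a conflation satisfies (E1) and (E2), and that $A'\in\X$. Then $\ol y'$ is a monomorphism by (E1) and a retraction by (E2). This gives (W1), and (W2) is dual.

Conversely, weakly $\X$-split extensions form a stable class, so it is enough to check (E1) and (E2) for such an extension $\del$ itself. Let $t\colon T\to B$ satisfy $yt=vw$, where $w\colon T\to X$, $v\colon X\to C$ and $X\in\X$. Realize $\del v$ by $A\xra{x'}B'\xra{y'}X$, with a morphism of $\E$-triangles $(1,b,v)$ to $\del$. Since $\del vw=0$, we have $w=y'w'$ for some $w'$. Then $y(t-bw')=0$, so $t-bw'$ factors through $x$. By (W2), $\ol b=\ol x\,(\ol x')^{-1}$. Hence $\ol t$ factors through $\ol x$. Together with its dual, this proves (E1).

If $\ol x$ is a section, then $\del=u_2u_1\del$ with $u_1\colon A\to X$ and $X\in\X$. By (W1) and \eqref{eq:split}, $u_1\del=u_1\del v$ for some $v\in[\X]$. So $\del=\del v$, and $\ol y$ is a retraction. Together with its dual, this proves (E2).
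\end{proof}

We come to the main theorem.

\begin{theorem}\label{thm:main}
Let $\I$ be any ideal of $\A$, and put $\X=\{X\in\A\mid 1_X\in\I\}$. The following statements are equivalent.
\begin{itemize}
\item[\rm(1)] $\A/\I$ has an induced triangulated structure.
\item[\rm(2)] The extriangulated structure of Theorem \ref{thm:ext} on $\A/\I$ comes from a triangulated structure.
\item[\rm(3)] $\I=[\X]$, and $(\A,\A)$ is a weak $\X$-mutation pair.
\end{itemize}
In this case the shift in {\rm(2)} sends $A$ to the object $B$ of \eqref{eq:mut}, and every induced triangulated structure has the same conflations as the one in {\rm(2)}.
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(2). By Lemma \ref{lem:weak}, the $\E$-triangles \eqref{eq:mut} give $\ol\F$-triangles with middle term zero. Lemma \ref{lem:tri} gives the triangulated structure and its shift.

(2)$\Rightarrow$(1). Take $\F=\F_\I$.

(1)$\Rightarrow$(3). Let $\F$ induce the triangulated structure. By Theorem \ref{thm:ext}, $\F\subseteq\F_\I$. For $A\in\A$, the sequence $A\to0\to A[1]$ is isomorphic to the image of a conflation $A_0\to X_0\to B$ realizing some $\del\in\F$. Then $X_0\in\X$. Choose $a\colon A_0\to A$ with $\ol a$ invertible and put $\del_A=a\del\in\F$. By Lemma \ref{lem:five}, $\del_A$ is realized by a conflation $A\xra{x}X\to B$ with $X\in\X$. We obtain $\del^A\in\F$ dually. By Lemma \ref{lem:weak} it remains to show that $\I\subseteq[\X]$, the other inclusion being clear.

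Let $u\in\I(A,T)$. Since $u\del_A\in\N_\I$, there is $w\in\I(T,T)$ with $(1-w)u\del_A=0$. So $(1-w)u=gx$ for some $g\colon X\to T$. Let $p\colon X'\to T$ be the deflation of $\del^T$. By Lemma \ref{lem:LN}(2), there is an $\F_\I$-conflation
\[
K\xra{k}T\oplus X\oplus X'\xra{q}T,\qquad q=(1-w,\,-g,\,p).
\]
The morphism $\ol q$ is invertible. Hence $\ol k$ is zero, and it is a section by (E2). Therefore $K\in\X$. The morphism $A\to T\oplus X\oplus X'$ with components $u,x,0$ is annihilated by $q$, so it factors through $K$. Thus $u\in[\X]$.

Finally, let $\del\in\F_\I(C,A)$. Lemma \ref{lem:les} in $\A/\I$ gives $\ol\del=\ol\del_A\ol z$ for some $z$, and $\del_Az\in\F$. So $\F$ and $\F_\I$ give the same conflations in $\A/\I$.
\end{proof}

\begin{remark}
The equality $\I=[\X]$ is an analogue of the theorem of Ringel and Zhang [RZ] that the kernel of a full triangle functor is generated by objects. Once Lemmas \ref{lem:closed} and \ref{lem:weak} are known, (3)$\Rightarrow$(2) can also be viewed as a localization of $(\A,\F_\I)$ in the sense of [NOS].
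\end{remark}

\begin{proposition}\label{prop:strong}
A weak $\X$-mutation pair $(\A,\A)$ is an $\X$-mutation pair in each of the following cases:
\begin{itemize}
\item[\rm(1)] $\A$ is Krull--Schmidt;
\item[\rm(2)] $\X$ is contravariantly finite or covariantly finite in $\A$;
\item[\rm(3)] all endomorphism rings of $\A$ are right noetherian, or all are left noetherian.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\I=[\X]$. An $\I$-admissible $\X$-monic extension $\del$ is $\X$-epic: for $v\in\I$ we have $\del v\in\N_\I$, so $\del v=u\del v=0$ for some $u\in\I$. Now let $A\to X\to B\dsh{\del}$ be $\I$-admissible with $X\in\X$. It suffices to find endomorphisms $a$ and $c$ with $\ol a=1$ and $\ol c=1$ such that $a\del c$ is $\X$-monic. Indeed, $a\del c$ has the same end terms as $\del$, and its middle term lies in $\X$ by Lemma \ref{lem:five}.

In case (1), write $B=B_0\oplus X_0$, where $X_0\in\X$ and $B_0$ has no nonzero summand in $\X$. Let $i\colon B_0\to B$ be the inclusion. For $u\in\I$ we have $u\del i(1-v)=0$ for some $v\in\I(B_0,B_0)$. This $v$ lies in the radical, so $u\del i=0$. Take $a=1$, and let $c$ be the projector onto $B_0$.

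In cases (2) and (3), by duality we may assume that $\X$ is contravariantly finite or that $\End(B)$ is right noetherian. Then there is $v_0\colon X_0\to B$, with $X_0\in\X$, through which every element of $\I(B,B)$ factors. Choose $w\in\I(A,A)$ with $(1-w)\del v_0=0$, and put $\del'=(1-w)\del$. For $u\in\I$ we have $u\del'=u\del'v$ for some $v\in\I(B,B)$, and $\del'v=0$. So $\del'$ is $\X$-monic.
\end{proof}

\begin{corollary}\label{cor:KS}
Let $\I$ be any ideal of a Krull--Schmidt extriangulated category $\A$. Then $\A/\I$ has an induced triangulated structure if and only if $\I=[\X]$ for a subcategory $\X$ such that $(\A,\A)$ is an $\X$-mutation pair.
\end{corollary}

\subsection{Examples}

\begin{example}
Let $\I$ be generated by morphisms $j\colon I\to P$ with $I$ injective and $P$ projective. Then $\I$ annihilates $\E$ on both sides, so (E2) holds by \eqref{eq:split}. If $yt=gjf$ in \eqref{eq:tri}, then $g=yg'$ for some $g'$, and $t-g'jf$ factors through $x$. The same applies to sums of such morphisms, and with the dual argument this gives (E1). So $\F_\I=\E$ and $\N_\I=0$, and Theorem \ref{thm:ext} recovers [FGPPP, Theorem 2.8] and [NP, Proposition 3.30].
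\end{example}

\begin{example}
Let $\A=D(\mathbb Z)$, and let $\X$ consist of the complexes with bounded cohomology. Every complex is both the sum and the product of its shifted cohomology groups. Hence a morphism $X\to M$ with $X\in\X$ factors through a direct summand of $M$ which lies in $\X$, and its cone is isomorphic to $M$ in $\A/\X$ by the canonical map. The dual statement holds as well. So all extensions are weakly $\X$-split, and the triangles $A\to0\to A[1]$ make $(\A,\A)$ a weak $\X$-mutation pair. The object $\bigoplus_n\mathbb Z[n]$ has neither a right nor a left $\X$-approximation, since these would be surjective, respectively injective, on cohomology.
\end{example}

\begin{example}
Let $(\D,\D)$ be any $\Y$-mutation pair with $\Y\ne\D$. Let $\A=\prod_{n\ge1}\D$, and let $\X$ consist of the sequences with almost all terms in $\Y$. Take mutation triangles in each component. The conflations in (W1) and (W2) then split in almost all components, so $(\A,\A)$ is a weak $\X$-mutation pair. A constant sequence with value $A\notin\Y$ has no left or right $\X$-approximation, because $A$ would be a retract of each of its terms.
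\end{example}

\section{J{\o}rgensen's theorem for arbitrary triangulated structures}

In this section $\X$ is a subcategory of an extriangulated category $\C$, and $\M=\C/\X$. As in [ZZ], $\X$ is \emph{strongly contravariantly finite} if every $C\in\C$ has an $\X$-epic $\E$-triangle
\[
\Omega C\to X_C\xra{p_C}C\dsh{\omega_C}\qquad\text{with }X_C\in\X.
\]
\emph{Strongly covariantly finite} is defined dually, and \emph{strongly functorially finite} means both. We shall use repeatedly that monomorphisms and epimorphisms in a triangulated category split.

\subsection{Regular objects}

A morphism $f$ is \emph{regular} if $f=fgf$ for some $g$. An object is \emph{regular} if all morphisms starting or ending at it are regular. Let $\R$ be the class of regular objects of $\M$, and let $\X^+$ be its preimage in $\C$.

\begin{lemma}\label{lem:reg}
The following statements hold in $\M$.
\begin{itemize}
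\item[\rm(1)] If $f-fgf$ is regular, then so is $f$.
\item[\rm(2)] $\R$ is a subcategory, and every morphism in $[\R]$ is regular.
\item[\rm(3)] If $f$ is a weak cokernel of a regular morphism $h$, then $1=hs+gf$ for some $s$ and $g$, and $f$ is regular.
\item[\rm(4)] If all monomorphisms split and $f$ has a regular weak kernel, then $f$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $h=f-fgf$ and $h=hkh$, then $f=f\bigl(g+(1-gf)k(1-fg)\bigr)f$.

(2) Closure under retracts is immediate. Let $f=\binom{f_1}{f_2}\colon T\to K_1\oplus K_2$ with $K_1,K_2\in\R$, and write $f_1=f_1g_1f_1$. Then $f-f(g_1,0)f$ has first component zero, so it is regular. By (1), $f$ is regular. The dual argument completes the proof that $K_1\oplus K_2\in\R$. Next let $u=u_2u_1$ factor through $K\in\R$. Write $u_1=u_1gu_1$ and $ug=(ug)h(ug)$. Since $ugu_1=u$, we get $u=u(gh)u$.

(3) If $h=hsh$, then $(1-hs)h=0$. So $1-hs=gf$ for some $g$, and $f=fgf$.

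(4) Let $h=hsh$ be a weak kernel of $f$. Then $\binom{f}{hs}$ is a monomorphism, so $1=gf+g'hs$ for some $g$ and $g'$. Multiplying on the right by $1-hs$ gives $1-hs=gf$. Hence $f=fgf$.
\end{proof}

\begin{lemma}\label{lem:seq}
Let $A\to X\to C\dsh{\del}$ be an $\E$-triangle with $X\in\X$, let $f\colon T\to C$, and let $A\to F\to T$ realize $\del f$. Consider the sequence $A\to F\to T\to C$ in $\M$.
\begin{itemize}
\item[\rm(1)] If $\del$ is $\X$-epic, then each of the first two maps is a weak kernel of the next one. If moreover $\ol f$ is a retraction, then the conflation $F\to T\oplus X\to C$ of Lemma \ref{lem:LN}{\rm(2)} splits.
\item[\rm(2)] If $\del$ is $\X$-monic, then each of the last two maps is a weak cokernel of the previous one.
\end{itemize}
\end{lemma}

\begin{proof}
For any $\X$-epic $\E$-triangle \eqref{eq:tri}, $\ol x$ is a weak kernel of $\ol y$. Indeed, if $yt=vw$ factors through an object of $\X$, then $v=yv'$, and $t-v'w$ factors through $x$. By \eqref{eq:split}, such an $\E$-triangle splits if $\ol y$ is a retraction. Apply these facts, or the dual of the first, to $A\to F\to T$ and to $F\to T\oplus X\to C$.
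\end{proof}

Let $\K$ be the class of objects $K$ which have an $\X$-epic $\E$-triangle $X_1\to X_0\to K\dashrightarrow$ with $X_0,X_1\in\X$.

\begin{lemma}\label{lem:K}
Assume that $\X$ is strongly contravariantly finite and that all monomorphisms of $\M$ split.
\begin{itemize}
\item[\rm(1)] The objects of $\K$ are regular in $\M$.
\item[\rm(2)] Let $X\to E\xra{y}C\dsh{\varepsilon}$ be $\X$-epic with $X\in\X$. Then there is $k\colon K\to C$ with $K\in\K$ such that $(\ol y,\ol k)\colon E\oplus K\to C$ is invertible in $\M$.
\item[\rm(3)] If $\K\subseteq\X$, then every $\X$-epic extension is $\X$-monic.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:seq}, $\M$ has weak kernels.

(1) Let $K\in\K$. By Lemma \ref{lem:seq}, a morphism ending at $K$ has a weak kernel which is a monomorphism, hence a section. So it is regular by Lemma \ref{lem:reg}(4). A morphism starting at $K$ has a weak kernel ending at $K$, so it is regular too.

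(2) The morphism $\ol y$ is a monomorphism, so it has a left inverse $\ol r$. By Lemma \ref{lem:seq}(1), applied to $\omega_E$ and $r$, the morphism $\ol r$ has a kernel $\ol k\colon K\to C$. Thus $(\ol y,\ol k)$ is invertible. Realize $\varepsilon k$ by $X\to E'\xra{y'}K$. Then $ky'$ factors through $y$, so $\ol y'=0$. As $\ol y'$ is a monomorphism, $E'\in\X$. Hence $K\in\K$.

(3) Let $\del$ be $\X$-epic and let $u\colon A\to X$ with $X\in\X$. By (2), the deflation of $u\del$ is invertible in $\M$. So $u\del=u\del v=0$ for some $v\in[\X]$.
\end{proof}

\begin{lemma}\label{lem:factor}
Assume that $\X$ is strongly functorially finite and that all monomorphisms of $\M$ split. Then every object $C$ is isomorphic in $\M$ to $C'\oplus K$, where $K\in\K$ and $C'$ is the last term of an $\X$-monic and $\X$-epic $\E$-triangle with middle term in $\X$. Moreover, the objects of $\K$ form a direct factor of $\M$.
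\end{lemma}

\begin{proof}
Let $u\colon\Omega C\to X$ be a left $\X$-approximation, and realize $u\omega_C$ by $X\to C'\xra{y}C$. By Lemma \ref{lem:K}(2), $C\cong C'\oplus K$ in $\M$ with $K\in\K$. By Lemma \ref{lem:LN}(1), the $\X$-epic extension $\theta=\omega_Cy$ is realized by $\Omega C\to X\oplus X_C\to C'$, where the first map has component $-u$. So $\theta$ is also $\X$-monic.

Let $X_1\to X_0\to K_1\dsh{\kappa}$ be $\X$-epic with $X_0,X_1\in\X$, and let $f\colon C'\to K_1$. The pullback of $\kappa f$ to $X\oplus X_C$ vanishes, so $\kappa f=a\theta$ for some $a\colon\Omega C\to X_1$. Since $\theta$ is $\X$-monic, $\kappa f=0$, and $f$ factors through $X_0$. Thus $\M(C',K_1)=0$. As $K_1$ is regular, also $\M(K_1,C')=0$.
\end{proof}

\subsection{Converses of the mutation theorem}

\begin{theorem}\label{thm:two}
Let $\X$ be a strongly functorially finite subcategory of an extriangulated category $\C$. The following statements are equivalent.
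\begin{itemize}
\item[\rm(1)] All monomorphisms and epimorphisms of $\M$ split.
\item[\rm(2)] $(\C,\C)$ is a weak $\X^+$-mutation pair.
\item[\rm(3)] The additive category $\M/\R=\C/\X^+$ admits a triangulated structure.
\end{itemize}
If $\M$ has no nonzero direct factor consisting of regular objects, they are also equivalent to the following.
\begin{itemize}
\item[\rm(4)] $(\C,\C)$ is an $\X$-mutation pair.
\item[\rm(5)] The additive category $\M$ admits a triangulated structure.
\end{itemize}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). We claim that an extension which is $\X$-monic and $\X$-epic is weakly $\X^+$-split. By stability and duality it suffices to consider an $\X$-monic $\E$-triangle $K\xra{x}E\xra{y}C\dsh{\del}$ with $K\in\X^+$, and to show that $y$ is invertible in $\M/\R$.

Choose an $\X$-monic $\E$-triangle $K\to X\to K'\dsh{\sigma}$ with $X\in\X$. By Lemma \ref{lem:seq}(2) and two applications of Lemma \ref{lem:reg}(3), every morphism of $\M$ ending at $K'$ is regular. By Lemma \ref{lem:reg}(4), so is every morphism starting at $K'$. Thus $K'\in\R$. Since $\del$ is $\X$-monic, $\del=\sigma z$ for some $z\colon C\to K'$. Lemmas \ref{lem:seq}(2) and \ref{lem:reg}(3) now give equations
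\[
1_E=\ol x s+t\ol y,\qquad 1_C=\ol y t'+s'\ol z
\]
in $\M$. So $y$ is invertible in $\M/\R$, which proves the claim.

By the claim and Lemmas \ref{lem:factor} and \ref{lem:K}(1), every $C$ is isomorphic in $\C/\X^+$ to the last term of a weakly $\X^+$-split $\E$-triangle with middle term in $\X$. Pull this $\E$-triangle back to $C$. By Lemma \ref{lem:five} the new middle term lies in $\X^+$. This gives the second $\E$-triangle of \eqref{eq:mut}, and the first is obtained dually.

(2)$\Rightarrow$(3) follows from Theorem \ref{thm:main}.

(3)$\Rightarrow$(1). Let $f$ be a monomorphism of $\M$. If $u=ft\in[\R]$, write $u=usu$. Then $ft(1-su)=0$, so $t=tsu\in[\R]$. Thus $f$ is a monomorphism in $\M/\R$, where it splits. So $f-frf\in[\R]$ for some $r$. By Lemma \ref{lem:reg}, $f$ is regular, and a regular monomorphism is a section. The argument for epimorphisms is dual.

We always have (4)$\Rightarrow$(5)$\Rightarrow$(1). Assume (1) and the additional hypothesis. Then $\K\subseteq\X$ by Lemmas \ref{lem:K}(1) and \ref{lem:factor}, so every $\X$-epic extension is $\X$-monic by Lemma \ref{lem:K}(3). Dually, every $\X$-monic extension is $\X$-epic. This gives (4).
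\end{proof}

In the setting of [ZZ, Theorem 4.3], statement (4) is equivalent to $\tau\underline{\X}=\ol{\X}$. The additional hypothesis is needed: the stable category of finite dimensional modules over the path algebra $kA_2$ is $\mathrm{mod}\,k$, which admits a triangulated structure, although $kA_2$ is not self-injective.

With approximations on one side only, we exclude semisimple behaviour in another way. A nonzero functor is \emph{simple} if it has no nonzero proper subfunctor.

\begin{theorem}\label{thm:one}
Let $\X$ be strongly contravariantly finite in $\C$. Suppose that $\M$ admits a triangulated structure for which no homological functor $\M\to\Ab$ is simple. Then $(\C,\C)$ is an $\X$-mutation pair. In particular, an extriangulated category with enough projectives whose stable category admits such a structure is Frobenius.
\end{theorem}

\begin{proof}
Let $A\xra{f}B\xra{g}C\to A[1]$ denote an arbitrary triangle of $\M$.

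We first show that $\R=0$. If $0\ne K\in\R$, then $\M(K,-)$ has a simple quotient $S$ by Zorn's lemma. Let $t\colon K\to B$ represent an element of the kernel of $S(g)$, and write $gt=(gt)h(gt)$. Then $t-thgt$ represents the same element. It is annihilated by $g$, so it factors through $f$. Hence $S$ is homological, a contradiction. By Lemma \ref{lem:K}, every $\X$-epic extension is therefore $\X$-monic. In particular this holds for every $\omega_C$.

Let $\Y$ consist of the retracts in $\M$ of finite direct sums of objects of the form $\Omega C$. We show that $\Y=\M$. Otherwise there is a simple functor $S\colon\M\to\Ab$ vanishing on $\Y$. The cokernel $L$ of $\M(-,f[1])$ has two projective resolutions, which in low degrees are represented by
\[
A\to B\to C\to A[1]\to B[1]\qquad\text{and}\qquad \Omega(B[1])\to F\to A[1]\to B[1].
\]
The first comes from the triangle and the second from Lemma \ref{lem:seq}(1). By the first, $\Tor_3^\M(L,S)$ is the homology of $SA\to SB\to SC$. By the second, it is a subquotient of $S(\Omega(B[1]))=0$. So $S$ is homological, again a contradiction.

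Thus for every object $T$ there is a retraction $Y\to T$ in $\M$, where $Y$ has a left $\X$-approximation $Y\to X$ which is an inflation. By Lemma \ref{lem:seq}(1), $Y\oplus X_T\cong T\oplus T'$ in $\C$ for some $T'$. The composite $T\to Y\oplus X_T\to X\oplus X_T$ is an inflation by (ET4), and it is a left $\X$-approximation. So $\X$ is strongly covariantly finite. By the dual of Lemma \ref{lem:K}, every $\X$-monic extension is $\X$-epic. Hence $(\C,\C)$ is an $\X$-mutation pair.

If $\X$ is the subcategory of projectives, then all extensions are $\X$-epic, hence $\X$-monic. So projectives are injective. Every object has an inflation into a projective, so there are enough injectives and they are projective.
\end{proof}

\begin{remark}\label{rem:KS}
For a Krull--Schmidt triangulated category $\M$, the hypothesis on homological functors says that $\R=0$. One direction was proved above. Conversely, a simple functor has the form $\M(K,-)/\rad(K,-)$ with $K$ indecomposable. Suppose it is homological, and let $f$ be a radical morphism starting at $K$. Then the map preceding $f$ in a triangle is a retraction, so $f=0$. Hence all morphisms starting at $K$ are regular, and $K\in\R$ by the dual of Lemma \ref{lem:reg}(4).
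\end{remark}

It is tempting to expect that, once semisimple behaviour is excluded, any triangulated structure on $\C/\X$ forces a weak mutation pair. This is false, even when $\C$ is triangulated.

\begin{example}\label{ex:counter}
Let $k$ be an algebraically closed field and $\D=D^b(\mathrm{mod}\,kA_6)$, for the linear orientation. Number the $\tau$-orbits $\mathcal O_1,\dots,\mathcal O_6$ so that the indecomposable modules of length $\ell$ lie in $\mathcal O_\ell$. Then $\mathcal O_\ell[1]=\mathcal O_{7-\ell}$. Let $\Y$ be the additive closure of $\mathcal O_1\cup\mathcal O_2\cup\mathcal O_5\cup\mathcal O_6$. It is functorially finite and $\tau$-stable, so $\D/\Y$ is triangulated by [J]. Fix an indecomposable module $M$ of length two. The shifts of $M$ and of its two composition factors additively generate a triangulated subcategory $\D_0\simeq D^b(\mathrm{mod}\,kA_2)$, and $\D_0\subseteq\Y$.

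Let $\C$ be the category of sequences $(A_n)_{n\ge1}$ in $\D$ which are eventually constant with value $A_\infty\in\D_0$; morphisms are eventually constant sequences. It is triangulated, as the filtered colimit of the categories $\D^n\times\D_0$. Let $\X$ consist of the sequences with $A_\infty=0$ and all $A_n\in\Y$. The functor
\[
\C\longrightarrow\D_0\times\bigoplus_{n\ge1}\D/\Y,\qquad (A_n)\longmapsto\bigl(A_\infty,(A_n)\bigr),
\]
is full and dense, with kernel $[\X]$. So $\C/\X$ admits a triangulated structure. It is Krull--Schmidt, and every indecomposable object has a nonzero radical morphism starting at it, given by an irreducible morphism. By Remark \ref{rem:KS} there is no simple homological functor.

Let $A$ be the constant sequence $M$, and let $A\to X\to B\dsh{\del}$ be any $\E$-triangle with $X\in\X$. For large $n$ we have $X_n=0$, so $\del_n\colon B_n\to M[1]$ is invertible. Hence the Auslander--Reiten triangle starting at $M$, placed in position $n$, is of the form $a\del c$. Its end terms lie in $\X$, but its middle term has a summand in $\mathcal O_3$. So (W1) fails. Thus $(\C,\C)$ is not a weak $\X$-mutation pair, and no triangulated structure on $\C/\X$ is induced.
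\end{example}

\subsection{Stable module categories}

For the category of all right modules over a ring, the semisimple exceptions can be determined completely. Let $\stMod R$ be its quotient by the projective modules. We write $E(M)$ for an injective envelope. Monomorphisms in $\stMod R$, and the role of the projectivity of $E(R)$ for hereditary rings, were studied in [MZ]. The counting argument in Step 2 below is of the kind used by Faith and Walker [FW].

\begin{theorem}\label{thm:ring}
For any ring $R$ the following statements are equivalent.
\begin{itemize}
\item[\rm(1)] The additive category $\stMod R$ admits a triangulated structure.
\item[\rm(2)] All monomorphisms of $\stMod R$ split.
\item[\rm(3)] $R\cong Q\times N$, where $Q$ is quasi-Frobenius and $N$ is an artinian serial ring with $(\rad N)^2=0$. Either factor may be zero.
\end{itemize}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(1). The category $\stMod Q$ is triangulated [Ha]. Every $N$-module is a direct sum of uniserial modules [AF, Theorem 32.3], and those of length two are projective. A morphism from a nonprojective simple module to a projective module lands in the radical, so its composite with any morphism to a semisimple module is zero. Hence $\stMod N$ is equivalent to the category of direct sums of nonprojective simple modules. This is a semisimple abelian category, so it is triangulated with the identity as shift.

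(1)$\Rightarrow$(2) is clear. We prove (2)$\Rightarrow$(3) in four steps.

\emph{Step 1: if $P$ is projective, then so is $E(P)$.} The projection $p\colon E(P)\to E(P)/P$ has projective kernel, so it is a monomorphism in $\stMod R$. Hence $1=rp+w$, where $w$ factors through a projective module. The map $w$ is the identity on $P$, so it is injective. Thus $E(P)$ embeds in a projective module and is projective.

\emph{Step 2: for $E=E(R)$, a countable direct sum of copies of $E$ is injective.} Choose infinite cardinals $\kappa>\lambda\ge|E|$. By Step 1, $G=E(E^{(\kappa)})$ is projective. By Kaplansky's theorem [AF, Corollary 26.2], $G=\bigoplus_{i\in I}G_i$ with $|G_i|\le\lambda$. Write $G_J=\bigoplus_{i\in J}G_i$. If $|J|\le\lambda$, one of the $\kappa$ independent copies of $E$ meets $G_J$ trivially. So $E$ embeds in $G_{J'}$ for some $J'$ disjoint from $J$ with $|J'|\le\lambda$. Inductively we find pairwise disjoint sets $J_1,J_2,\dots$ such that $E$ is a summand of each $G_{J_n}$. The claim follows.

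If $R$ contained an infinite direct sum $\bigoplus_{n\ge1}U_n$ of nonzero right ideals, its inclusion into the injective module $\bigoplus_nE(U_n)$ would extend to $R$. This is impossible, since $R$ is cyclic. So $R$ has finite uniform dimension, and $R$ and $E$ are finite direct sums of indecomposable modules.

\emph{Step 3: an indecomposable noninjective summand $P$ of $R$ is simple.} The module $E(P)$ is a finite direct sum of projective-injective modules with local endomorphism rings. In each of them the radical contains every proper submodule [AF, Proposition 17.19]. The module $P$ does not map onto any of them, since such a map would split. Hence $P\subseteq\rad E(P)$.

Let $M$ be a maximal submodule of $P$ and put $S=P/M$. The inclusion $i\colon S\to E(P)/M$ is a monomorphism in $\stMod R$. Indeed, if $it$ factors through a projective module, it lifts to $E(P)$; the lift lands in $P$, so $t$ factors through $P$. Thus $i$ has a left inverse $r$ in $\stMod R$. But $S\subseteq\rad(E(P)/M)$, so $ri=0$. Therefore $S$ is projective, and $P=S$.

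It follows that $R$ is semiperfect, and that $eR$ is injective or simple for every primitive idempotent $e$.

\emph{Step 4: splitting off the serial factors.} Let $S$ be a noninjective simple module whose projective cover $P(S)$ is either simple, or injective of length two. We claim that $E(S)$ is projective of length two.

Take a primitive idempotent $e$ and an element $m=me\in E(S)\setminus S$. The image of $\varphi\colon eR\to E(S)$, $e\mapsto m$, properly contains $S$. So $eR$ is not simple, hence it is injective and uniform. Lift $P(S)\to S$ along $\varphi$ to $\psi\colon P(S)\to eR$. The map $\psi$ is not surjective. If $P(S)$ is injective, then $\psi$ is not injective either, since $eR$ is indecomposable. In both cases the image of $\psi$ is simple and $\varphi$ is injective on it. Hence $\varphi$ is injective, and so an isomorphism. Thus $E(S)\cong eR$, and every such $m$ generates $E(S)$. This forces $\rad E(S)=S$, proving the claim.

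Now let $S_0$ be a noninjective simple projective module. The claim produces simple modules $S_0,S_1,\dots$ with $E(S_j)=P(S_{j+1})$ of length two, for as long as $S_j$ is not injective. They are pairwise nonisomorphic, because $S_j=\rad P(S_{j+1})$ and only $S_0$ is projective. So the process stops at an injective module $S_n$. The projective covers and injective envelopes of $S_0,\dots,S_n$ are uniserial of length at most two, with composition factors among the $S_j$.

In a complete set of primitive orthogonal idempotents, let $e$ be the sum of those belonging to $S_0,\dots,S_n$. The description of the projective covers gives $eR(1-e)=0$. The description of the injective envelopes gives $\mathrm{Hom}_R((1-e)R,E(S_j))=0$ for all $j$, hence $(1-e)Re=0$. So $e$ is central. The ring $eR$ is right artinian with radical square zero, and it is serial by [AF, Theorem 32.3].

After splitting off finitely many such factors, we are left with a ring $Q$ which is injective as a right module. By Step 2 its countably generated free module is injective. So $Q$ is quasi-Frobenius by a theorem of Faith [F].
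\end{proof}

\end{document}
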